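# Integrable 2-dim Models from Second Order Supercharges with Variable Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical limit of the second order SUSY intertwining relations on the plane is studied for every non-constant metric of the supercharge, and all solutions without separation of variables are found. They exist for exactly two metrics. One gives eight three-parameter families of algebraic potentials, and the other gives a family in polar coordinates. Each of these systems has a factorized integral of fourth order in momenta and is the limit of a pair of intertwined quantum Hamiltonians.

## 1. Introduction

Planar potentials which have a polynomial integral of motion but do not separate are rare, and most were found one at a time [1]. SUSY Quantum Mechanics is a systematic source of them. If two Schrödinger operators are intertwined by a supercharge $q^+$ of second order, then $q^+q^-$ is a symmetry of fourth order [2]. Its classical limit is a factorized quartic integral [3] (compare the Darboux polynomials of [4]).

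The coefficient $g_{ik}$ of the second derivatives in $q^+$, called its metric, may be any Killing tensor of the plane. Andrianov, Ioffe and Nishnianidze [3] found particular solutions for $g={\rm diag}(1,-1)$ and $g={\rm diag}(1,0)$. The general solution for the first metric was given in [5], and particular solutions for ${\rm diag}(1,-a^2)$ in [6]. All these metrics are constant, and the general system was regarded in [6] as out of reach. Quartic integrals with variable leading coefficients have been found by other methods [7, 8], which rest on ansätze and give no complete lists.

Here the classical problem is settled for all non-constant metrics, with no ansatz. The only assumption is analyticity on some open set. Every system on the resulting list is also quantized. Purely quantum solutions are not classified.

In Sect. 2 the intertwining relations are reduced to one functional-differential equation. Sect. 3 studies the singularities of its solutions and shows that an irreducible metric forces separation of variables. Sect. 4 treats the products of two different Killing vectors and yields the potentials (16)–(23). Sect. 5 treats the square of the angular momentum and yields the potentials (30). Sect. 6 states the classification theorem and constructs the quantum systems.

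## 2. Intertwining relations for variable metrics

Let
$$H^{(1,2)}=-\hbar^2\Delta+V\pm\hbar f,\qquad q^+=\hbar^2\partial_ig_{ik}\partial_k+\hbar\big(C_k\partial_k+\tfrac12(\partial_kC_k)\big)+B .$$
The relation $H^{(1)}q^+=q^+H^{(2)}$ forces $g$ to be a Killing tensor, and then $\partial_ig_{ik}\partial_k$ commutes with $\Delta$ [9]. The symmetric and antisymmetric parts of the relation give
$$\partial_iC_k+\partial_kC_i=2fg_{ik},\tag{1}$$
$$\partial_iB+g_{ik}\partial_kV=fC_i,\tag{2}$$
$$C_k\partial_kV-2fB=\hbar^2\big[\partial_i(g_{ik}\partial_kf)-\tfrac12\Delta(fg_{kk})\big].\tag{3}$$

Put $K=g_{ik}p_ip_k$ and $H=p^2+V$. At $\hbar=0$ these equations say that $q^\pm=-K\pm iC\cdot p+B$ satisfy $\dot q^\pm=\mp2ifq^\pm$. Hence $H$ has the integral
$$I=q^+q^-=(K-B)^2+(C\cdot p)^2.\tag{4}$$

The metric is real, while the other functions and constants may be complex. We call $H$ *separable* if it has a quadratic integral whose leading part is not a multiple of $p^2$.

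**I. The metrics.** Let $J=x_2p_1-x_1p_2$. Up to a motion and a factor, a non-constant $K$ is one of
$$J^2+c^2p_1^2+\kappa p^2\ \ (c\ne0),\qquad 2Jp_1+\kappa p^2,\qquad J^2+\kappa p^2 .$$
We postpone $K=J^2$ to Sect. 5. In the other cases the eigenvalues $X,Y$ of $g$ are distinct and nonzero on an open set. The elliptic, parabolic or polar coordinates can then be parametrized so that $X=X(\sigma)$, $Y=Y(\tau)$ and
$$p^2=\frac{p_\sigma^2/X-p_\tau^2/Y}{X-Y},\qquad K=\frac{Yp_\sigma^2/X-Xp_\tau^2/Y}{X-Y}.\tag{5}$$
The reciprocal $z$ of a non-constant eigenvalue satisfies, respectively,
$$z'^2=4z(1-\kappa z)(1-(\kappa+c^2)z),\qquad z'^2=4z^2(1-\kappa z),\qquad z'^2=4z(1-\kappa z)^2 .$$
In the polar case the second eigenvalue equals $\kappa$.

Define
$$u=\sigma+\tau,\qquad v=\sigma-\tau,\qquad m=Y^{-1}-X^{-1},\qquad Z=Y^{-2}-X^{-2}.$$
The classical equations below are invariant under shifts and a common dilatation of $u,v$. Up to these changes and constant factors there are three classes.

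- **A. $K$ is irreducible.** Either $1/X=z(\sigma)$ and $1/Y=z(\tau)$, with $z=\wp+{\rm const}$ or $z=\sinh^{-2}$; or $1/X=1$ and $1/Y=\coth^2\tau$.
- **B. $K=J^2+c^2p_1^2$ or $J^2-c^2p_2^2$.** Here $m=\sinh u\sinh v$ and $Z=\sinh2u\sinh2v+4\sinh u\sinh v$.
- **C. $K=2Jp_1$.** Here $m=e^{u/2}\sinh(v/2)$ and $Z=e^u\sinh v$.

If $Z$ vanishes on a line $u=u_0$, it vanishes simply and is odd in $u-u_0$. The same holds for $v$.

**II. The reduction.** The form of this reduction was suggested by the Gauss–Codazzi equations of projectively applicable surfaces [10]. Put
$$j_\pm=\frac{Yp_\sigma\pm Xp_\tau}{X-Y},\qquad\text{so that}\qquad K=mj_+j_-,\quad \dot u=\frac{2j_-}{XY},\quad \dot v=\frac{2j_+}{XY}.$$
Eq. (1) says that $C\cdot p$ is conserved on the free trajectories with $K=0$. These are the lines $u={\rm const}$ and $v={\rm const}$. On them $4p^2$ equals $(mj_+)^2$ and $(mj_-)^2$ respectively. Therefore
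$$C\cdot p=m\big(\alpha(u)j_+-\beta(v)j_-\big),\qquad f=\frac{Dm}{X-Y},\tag{6}$$
with arbitrary $\alpha,\beta$. Here and below
$$S_1\Phi=(\alpha\Phi)_u,\qquad S_2\Phi=(\beta\Phi)_v,\qquad D=S_1-S_2,\qquad \Box=\partial_u^2-\partial_v^2=\partial_\sigma\partial_\tau .$$

Eq. (2) becomes $(B+YV)_\sigma=(\alpha-\beta)Dm$ and $(B+XV)_\tau=-(\alpha+\beta)Dm$. Let $a'=\alpha^2$ and $b'=\beta^2$. Integration gives
$$2(B+YV)=(\alpha-\beta)^2m+(a-b)m_\tau+YF_2(\tau),$$
$$2(B+XV)=-(\alpha+\beta)^2m-(a+b)m_\sigma+XF_1(\sigma),$$
with arbitrary $F_1,F_2$. Putting $F=F_2-F_1$, we obtain
$$V=\frac{(am)_u+(bm)_v+\frac12(YF_2-X F_1)}{Y-X},\qquad B=\frac G{2m}-\alpha\beta m,\tag{7}$$
$$G=F+(aZ)_u+(bZ)_v .\tag{8}$$

Eliminate $V_\sigma,V_\tau$ from (3) and use $D(\alpha\beta m^2)=2\alpha\beta m\,Dm$. The left side becomes $-DG/(X-Y)$, and (3) takes the form
$$DG=\tfrac12\hbar^2\big[(X^{-1/2}\partial_\sigma)^2+(Y^{-1/2}\partial_\tau)^2\big]Dm.\tag{9}$$

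Until Sect. 6 we set $\hbar=0$. Since $\Box Z=0$, Eqs. (8), (9) are equivalent to
$$DG=0,\qquad \Box G=2(S_1^2-S_2^2)Z.\tag{10}$$
For $Z=0$ this is the Lorentz system of [3]. For $G=0$ it is the functional equation of Sect. 4 of [3].

As in [3], the first equation is solved by
$$G=\frac{L(U+W)}{\alpha\beta},\qquad U=\int\frac{du}\alpha,\quad W=\int\frac{dv}\beta ,\tag{11}$$
or by $G=L(v)/\alpha$ if $\beta=0$, and similarly if $\alpha=0$.

Write $G=\hat G_{uv}$ and $Z=\hat Z_{uv}$. For $\alpha\beta\neq0$ we take $\hat G$ to be a function of $U+W$. The second equation reads
$$\Box\hat G\equiv2\big[(\alpha\partial_u)^2-(\beta\partial_v)^2\big]\hat Z,\tag{12}$$
where $\equiv$ means equality up to a function of $u$ plus a function of $v$.

**III. Two criteria of separability.** Let $\mathcal G_1$ be the span of the functions $G(\cdot,v)$, and $\mathcal G_2$ the span of the functions $G(u,\cdot)$. Define $\mathcal Z_1,\mathcal Z_2$ in the same way from $Z$.

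*(a) If $(S_1^2-S_2^2)m=0$, then $H$ is separable.*

Indeed, (7) then gives $((Y-X)V)_{\sigma\tau}=0$. This covers the cases $f=0$ and $\alpha^2=\beta^2={\rm const}$.

*(b) In classes B and C, if $\mathcal G_1\subset\mathcal Z_1$ or $\mathcal G_2\subset\mathcal Z_2$, then $H$ is separable.*

Here $K=J_1J_2$ with Killing vectors $J_1=\mu_1j_-$ and $J_2=\mu_2j_+$, so $m=\mu_1\mu_2$. Both $J_2$ and $mj_+=\mu_1J_2$ are conserved in free motion along $u={\rm const}$. Hence $\mu_1=\mu_1(u)$, and likewise $\mu_2=\mu_2(v)$. Thus
$$q^+=(iJ_1+\mu_1\alpha)(iJ_2-\mu_2\beta)+G/2m .$$
The coefficient of $J_2$ in $\dot q^+=-2ifq^+$ gives
$$XY\dot J_1=(G/m)_v/\mu_2-2\alpha(\mu_1\alpha)' .$$
If $\mathcal G_2\subset\mathcal Z_2$, the explicit $m$ and $Z$ show that the right side depends on $u$ only. Since $\dot u=2J_1/(\mu_1XY)$, some function $J_1^2+\chi(u)$ is conserved. The other case is symmetric.

## 3. Singularities of the solutions and irreducible metrics

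From now on $\alpha^2=\beta^2={\rm const}$ is excluded. Let $\mathcal E$ be the ring of exponential polynomials in one variable, and $\mathcal Q$ its field of quotients. Statements about $\alpha$ hold for $\beta$ as well.

**I. Poles and growth of $\alpha$.**

1) *Continuation of $F$.* On a line $\sigma={\rm const}$ the equation $DG=0$ is a linear first order equation for $F_2$, with leading coefficient $\alpha+\beta$. There is a similar equation for $F_1$. So if $\alpha,\beta$ are meromorphic, or algebraic in $e^u,e^v$, then $F_1,F_2$ continue analytically outside a discrete set. If $\alpha,\beta,Z$ are rational in $e^{u/n},e^{v/n}$, this set lies in a vertical strip.

2) *Let $\alpha$ have a pole at $u_0$, with $F$ holomorphic there for generic $v$. Then the pole is simple, $Z(u_0,v)=0$, and $\alpha$ is odd in $t=u-u_0$.*

The function $U$ is holomorphic at $u_0$, so by (11) $G$ is holomorphic there for generic $v$. By (10), so is $S_1^2Z$. If $\alpha\sim t^{-n}$ and $Z\sim t^j$, its leading term is proportional to $(j-n)(j-2n-1)t^{j-2n-2}$. As $j\le1$, we get $j=n=1$.

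Suppose that $t^{2i}$ is the first even power in $\alpha$. The even part of $S_1^2Z$ then starts with $t^{2i-2}$. The even part of $G$ is $O(t^{2i+2})$ by (11), and $S_2^2Z$ is odd. This contradicts (10).

3) *Growth.* Suppose that $\alpha\in\mathcal Q$ and that one of the following holds:

- (i) $G\in\mathcal Q\otimes\mathcal Q$, so that $L\in\mathcal E$ in (11);
- (ii) $\alpha,\beta,Z$ are rational in $e^{u/n},e^{v/n}$.

On all but finitely many rays, $\alpha$ is asymptotic to a monomial $cu^ie^{\mu u}$. Let $\alpha\to\infty$ on a non-vertical one. In case (i), $U=O(\log|u|)$. In case (ii), $U$ converges, and $L$ is holomorphic at the limit by 1). In both cases *$\Box G$ grows at most polynomially on the ray*. If $Z$ grows exponentially there, this contradicts (10). So $\alpha$ is bounded on every such ray.

4) *Under the hypotheses of 3), in class B the function $\alpha$ is constant or*
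$$\alpha=\frac{k_0+k_1\cosh((u-u_0)/N)}{\sinh((u-u_0)/N)},\qquad N\in\mathbb N,\quad u_0\in i\pi\mathbb Z,\quad k_0\ne\pm k_1 .\tag{13}$$
*The same holds for $\beta$ in classes B and C.*

By 3), $\alpha$ is bounded on almost all rays. By 2), its poles lie in $i\pi\mathbb Z$ and it is odd about each of them. Recall that an entire element of $\mathcal Q$ has exponential type.

If there are two poles, the poles form a progression $u_0+i\pi N\mathbb Z$. Then $\alpha\sinh((u-u_0)/N)$ is entire, periodic and even about $u_0$, which gives (13).

If there is at most one pole, the Phragmén–Lindelöf theorem leaves $\alpha={\rm const}$ or $\alpha=k/(u-u_0)$. The latter is possible only in case (i). There $U$ is quadratic, so $G$ is a polynomial in $u$, contrary to (10).

**II. Divisors.** A local solution need not continue up to the singular lines, so we reach them algebraically.

Let $\mathcal M_1,\mathcal M_2$ be the fields of meromorphic germs in $u$ and in $v$. Let $R=\mathcal M_1\otimes\mathcal M_2$ be the ring of finite sums of products, and $\tilde R$ its field of quotients. The ring $R$ is the union of the tensor products of finitely generated subfields. These are regular Noetherian rings, and the inclusions between them are flat and unramified in codimension one. Hence each element of $\tilde R\setminus R$ has a pole of finite order along a *divisor*, that is, a prime $\mathfrak p$ of height one.

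A derivation is *tangent* to $\mathfrak p$ if it preserves $\mathfrak p$. Any other derivation raises the order of a pole by one. The derivation $\partial_u$ is never tangent, as one sees by differentiating a shortest element $1\otimes h_1+\dots$ of $\mathfrak p$. So $\partial_\sigma$ and $\partial_\tau$ are not both tangent.

If $\partial_\sigma$ is tangent, we expand functions as
$$\Phi\mapsto\sum_n\overline{\partial_\tau^n\Phi}\,t^n/n!,$$
where the bar means reduction modulo $\mathfrak p$. Elements of $\tilde R$ become Laurent series, with $\partial_\tau=d/dt$. In particular $\alpha\mapsto\bar\alpha(\sigma+t)$ and $\beta\mapsto\bar\beta(\sigma-t)$. The reduction is injective on $\mathcal M_1$ and on $\mathcal M_2$.

**III. Class A.** Let $\Bbbk$ be the field of elliptic functions whose periods are twice those of $z$, or $\mathbb C(e^u)$ in the two trigonometric cases. Let $\mathfrak p$ be any divisor over the diagonal $u=v$ of $\Bbbk\otimes\Bbbk$. Along it $Z=t^{-4}+O(t^{-2})$.

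By (11), $\Box G$ is a combination of at most three elements of $R$, with coefficients annihilated by $\mathfrak d=\alpha\partial_u-\beta\partial_v$. We may take these elements independent over $\ker\mathfrak d$. By (10), $\Box G\in\tilde R$. Cramer's rule for the Wronskian then shows that the coefficients lie in $\tilde R$.

Suppose $\bar\alpha+\bar\beta\ne0$. Then $\mathfrak d$ is not tangent, so the coefficients, and hence $\Box G$, have no pole. But
$$(aZ)_u+(bZ)_v=-2(\bar a-\bar b)t^{-5}-(\bar\alpha^2+\bar\beta^2)t^{-4}+\dots,$$
and $\Box G$ is obtained by applying $\partial_\sigma\partial_\tau$ to this series. Both displayed coefficients must be constant, which is the excluded case.

Thus $\alpha\otimes1+1\otimes\beta$ lies in every minimal prime of the reduced ring $\mathcal M_1\otimes_\Bbbk\mathcal M_2$. It therefore vanishes, so $\alpha\in\Bbbk$ and $\beta=-\alpha$. If $X$ is not constant, the poles on $u=-v$ show in the same way that $\alpha$ is odd. By I.2), the poles of $\alpha$ are simple and lie on the zero lines of $Z$.

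In the trigonometric cases, as ${\rm Re}\,u\to+\infty$,
$$Z=\sum_{j\ge1} c_je^{-ju}w_j(v),\qquad w_j=\sinh jv\ \text{ or }\ e^{jv},$$
with $c_j\ne0$ for $j\ge2$. If $\alpha\sim e^{nu}$ with $n\ge2$, the term $j=2n-1$ of $S_1^2Z$ grows like $e^u$. The $w_j$ are independent, so this contradicts I.3). The other end is similar, and hence $\alpha=O(e^{|{\rm Re}\,u|})$.

In each case $\alpha$ now lies in a three-dimensional space:

- the odd elliptic functions with at most simple poles at the four half-periods;
- the quadratic polynomials in $\cosh u$, divided by $\sinh u$;
- the span of $1,e^{\pm u}$.

Every Killing vector $C$, with $V=B=f=0$, solves (1)–(3). These vectors give a three-dimensional space of pairs $(\alpha,\beta)$, and the argument above applies to its generic member. They therefore fill the whole space just found. Hence $f=0$, and **every solution of class A is separable.**

## 4. Integrable systems for products of two Killing vectors

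We consider classes B and C and assume that $H$ is not separable.

**I. Rationality of $F$.** We show that $F\in\tilde R$. If $\alpha\beta=0$, then $G$ is a product and $F\in R$.

Otherwise write $F=\hat F_{uv}$ with $\Box\hat F=0$, and put $\rho=(\alpha+\beta)/(\alpha-\beta)$. Integrating $DG=0$ in $u$ and $v$ gives $\hat F_\sigma+\rho\hat F_\tau\in\tilde R$. Applying $\partial_\sigma\rho^{-1}\partial_\tau$ gives $(\log\rho)_{\sigma\tau}\hat F_\tau\in\tilde R$. This proves the claim unless $(\log\rho)_{\sigma\tau}=0$, that is,
$$(\alpha''/\alpha+\beta''/\beta)(\alpha^2-\beta^2)=2(\alpha'^2-\beta'^2).$$

In that case differentiate with respect to $\alpha^2$ and $\beta^2$, or integrate directly if one of them is constant. One finds that $\alpha'^2$ is a quadratic polynomial in $\alpha^2$, and likewise for $\beta$. So $\alpha,\beta$ are elliptic functions or their degenerations, and their squares have no residues. By the addition theorems, $\alpha,\beta,a,b$ evaluated at ${\rm const}\pm\tau$ lie in $\tilde R$.

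With $s=\alpha+\beta$, the equation $DG=0$ on a line $\sigma=\sigma_i$ now gives
$$s(\sigma_i,\tau)F_2'+2s_\tau(\sigma_i,\tau)F_2\in\tilde R .$$
Two such lines give $F_2\in\tilde R$, unless $s=s_1(\sigma)s_2(\tau)$. In the latter case $s_{\sigma\sigma}=s_{\tau\tau}$ implies $s_2,\alpha,\beta\in\mathcal E$, and then $(s_2^2F_2)'\in\mathcal E$. The same argument applies to $F_1$.

**II. Absence of poles.** Suppose that $F$ has a pole along $\mathfrak p$. Since $F_{\sigma\tau}=0$, one of $\partial_\sigma,\partial_\tau$ is tangent. By the symmetry $v\to-v$ we may take it to be $\partial_\sigma$. The leading term of $DG=0$ gives $\bar\beta=-\bar\alpha$, and hence $\bar\alpha'\neq0$.

The system (10) is now invariant under $t\to-t$, so the odd parts of $Z$ and $G$ satisfy it. Suppose that the odd part of $Z$ starts with $t^k$, $k\ge1$. If the odd part of $G$ starts with $g\,t^n$, then $DG=0$ gives $g\propto\bar\alpha^{-n-2}$. The two sides of the second equation in (10) start with nonzero constant multiples of
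$$\bar\alpha^{-n-3}\bar\alpha'\,t^{n-1}\qquad\text{and}\qquad\bar\alpha\bar\alpha'\,t^{k-1}.$$
These cannot be equal, so $Z$ is even in $t$.

In class C this is false. In class B it means $e^{u-v}=\pm1$ modulo $\mathfrak p$. As $\mathfrak p$ has height one and also contains $\alpha+\beta$, the functions $\alpha,\beta$ are algebraic in $e^u,e^v$.

Continue the solution around a possible branch point of $\alpha$, with $v$ fixed and generic. By Sect. 3.I.1), $F$ returns to itself. The two branches of $\alpha$ therefore give solutions with the same $F$ and $\beta$. They agree modulo a polar divisor of $F$, so they coincide. Thus $\alpha$ is rational in some $e^{u/n}$ and has the form (13). Also $\beta(v)=-\alpha(v+c)$ with $c\in i\pi\mathbb Z$.

Put $x=\cosh((u-u_0)/N)$ and $y=\cosh((v+c-u_0)/N)$. Then $\hat Z$ is a polynomial. Its leading part is a product of Chebyshev polynomials $T_d(x)T_d(y)$ with $d=2N$.

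- If $k_1\ne0$, shift $x$ and $y$ by $k_0/k_1$, so that $\hat G$ depends on $x/y$. Apply $\partial_x\partial_y$ to (12). The left side becomes a sum of homogeneous functions of negative degree, and the right side a polynomial. Both must vanish. Hence the shifted $T_d$ is a monomial plus a constant, and $d=2$.
- If $k_1=0$, then $\hat G$ depends on $x-y$. After applying $\partial_x\partial_y$, the left side of (12) is linear in $x+y$. For $d\ge4$ the right side has degree $2d-5$ in $x+y$. Again $d=2$.

So $N=1$ and $S_1m=-S_2m=k_1m$, and criterion (a) applies. We conclude that $F\in R$.

**III. The functions $a,b,\alpha,\beta$ lie in $\mathcal Q$.** The spaces $\mathcal G_i$ are now finite-dimensional and $S_i$-invariant. Also $F\in\mathcal E\otimes\mathcal E$, because $\Box F=0$. By criterion (b), $\mathcal G_i\not\subset\mathcal Z_i$. We treat $a,\alpha$; the proof for $b,\beta$ is the same.

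Suppose first that $\mathcal Z_2\not\subset\mathcal G_2$. Apply to (8) a linear functional in $v$ which vanishes on $\mathcal G_2$ but not on $\mathcal Z_2$. It gives $az\in\mathcal E$ for some nonzero $z\in\mathcal Z_1$. Hence $a\in\mathcal Q$, and all primitives of elements of $\mathcal G_1$ lie in $\mathcal Q$. For $g\in\mathcal G_1$ the product $\alpha g$ is such a primitive, so $\alpha\in\mathcal Q$.

Now let $\mathcal Z_2\subsetneq\mathcal G_2$. Then $\dim\mathcal G_2\ge2$ and $\alpha\beta\ne0$. By (10), $\mathcal G_2$ is also invariant under $\partial_v^2$. Apply to $G$ an eigenfunctional of $\partial_v^2$ on $\mathcal G_2/\mathcal Z_2$, with eigenvalue $\mu^2$. The resulting function $g(u)\neq0$ satisfies $g''-\mu^2g\in\mathcal Z_1$. Computing its primitive in two ways gives a relation
$$\gamma(x)=E(u),\tag{14}$$
which we now describe.

1) *Let $\beta=k$ be constant.* Then $g''=\mu^2g$ and $S_1^2g=k^2\mu^2g$. So $x=e^{k\mu U}$, $\gamma=c_1x+c_2/x$, and $E$ is a combination of $1,e^{\pm\mu u}$. For $\mu=0$ we have $x=U$, and $\gamma,E$ are polynomials.

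2) *Let $\beta$ be non-constant.* The primitives of $\mathcal G_2$ form a space $\mathcal V\subset\mathcal E$ spanned by functions $W^ie^{\lambda W}$.

Suppose that some $\lambda\ne0$ occurs. Then $e^{\lambda W}$ has a zero, where $W$ is logarithmic. Since all elements of $\mathcal V$ are entire, $\mathcal V$ is spanned by non-negative powers of one entire function $y=e^{kW}$, with coprime exponents. If no such $\lambda$ occurs, $\mathcal V$ consists of polynomials in $y=W$.

For $h\in\mathcal V$, the function $h''$ is a polynomial in $y$, and hence so is $h'^2$. Thus $y'^2$ is rational in $y$. It has no pole, since a value omitted by $y$ would force $y=y_0+ce^{\lambda v}$. As $y$ is entire, $y'^2=\lambda_2y^2+\lambda_1y+\lambda_0$, and
$$(y^j)''=\lambda_2j^2y^j+\lambda_1j(j-\tfrac12)y^{j-1}+\lambda_0j(j-1)y^{j-2}.\tag{15}$$
When $y=e^{kW}$ we have $(\lambda_0,\lambda_1)\neq(0,0)$, and (15) shows that $y\in\mathcal V$.

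The eigenvalues $\lambda_2j^2$ are simple and include those of $\mathcal Z_2$. So $E$ is a Laurent polynomial in some $e^{u/n}$, and $\gamma$ is a polynomial in $x=e^{kU}$ or $x=U$.

In all cases $x$ is algebraic, and we show that it has no branch point $u_0$. At such a point, (14) makes $x-x_0\sim t^e$ a series in $t=u-u_0$ and $t^e$, with $e>0$ not an integer.

*If $U$ is infinite at $u_0$,* we are in case 2) with $x_0=0$. Then $\hat G$ contains the monomial $xy$, so the left side of (12) contains $t^{e-2}$. Since $\alpha=kx/x'$, all non-integer exponents on the right exceed $e$. This is a contradiction.

*If $U$ is finite at $u_0$,* let $Z\sim t^j$. Then
$$\hat G_{uu}\sim t^{e-2},\qquad(\alpha\partial_u)^2\hat Z\sim t^{j+1-2e},$$
and the other terms of (12) are bounded. This forces $j=1$ and $e=4/3$. By (8) the non-integer powers in $\hat G_v$ come from $aZ$. So the coefficients of $t^{4/3}$ and $t^{8/3}$ are both multiples of $Z_u(u_0,v)$. By (11) this means $L'\propto L$, contrary to $\dim\mathcal G_2\ge2$.

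Hence $\alpha$ is rational in an exponential or in $u$. By Sect. 3.I.2), $\alpha^2$ has no residues, so $a\in\mathcal Q$.

**IV. Enumeration.** Sect. 3.I now applies. The function $G$ is entire, $\beta$ is constant or of the form (13), and in class C the function $\alpha$ is entire. The functions $\alpha,\beta$ are not both constant, since $D$ would then annihilate $Z_{uu}$. In class B we may therefore take $\beta$ non-constant.

1) *Class C, $\beta=0$.* Both $\alpha$ and $1/\alpha$ are entire, so $\alpha=k'e^{-\mu u}$ and $G=L(v)e^{\mu u}$. Since
$$S_1^2e^u=k'^2(1-\mu)(1-2\mu)e^{(1-2\mu)u},$$
Eq. (10) gives $\mu=1,\frac12$ or $\frac13$. Criteria (b) and (a) remove the first two values, and $\mu=\frac13$ remains.

2) *Class C, $\beta=k\ne0$.* The functions $e^{\pm kU}$ cannot both be entire elements of $\mathcal Q$. So one of the frequencies $e^{\pm v}$ is absent from $G$. Then (10) gives $S_1^2e^u=k^2e^u$ and $\Box G=0$.

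The first relation integrates to $\alpha^2=k^2+c_1e^{-u}+c_2e^{-2u}$, so $\alpha=\pm k+k'e^{-u}$. Thus $\hat G=\sum l_j(e^u+x_0)^je^{\pm jv}$ with $x_0\neq0$. The second relation leaves only $j=1$, and (b) applies.

3) *$\beta$ has the form (13).* Shift $v$ and rescale both variables by $N$, so that
$$\beta=(k\cosh v+k'')/\sinh v .$$
Now $\hat Z$ is a polynomial in $\cosh v$ of degree $d$, where $d=N$ in class C and $d=2N$ in class B.

3a) *$\alpha=0$.* Then $1/\beta$ is entire, so $k=0$ and $\hat G=\gamma(u)y$ with $y=\cosh v$. Eq. (12) reads $(\gamma''-\gamma)y\equiv-2k''^2\hat Z_{yy}$, so $d\le3$. Criterion (b) removes $N=1$. There remain $N=2,3$ in class C, with $\gamma$ fixed up to $e^{\pm u}$.

For $\alpha\ne0$, the fact that $\mathcal G_2$ consists of entire elements of $\mathcal Q$ has the following consequence.

- If $k=0$, then $\hat G$ is a polynomial in $x+y$, where $x=U$ and $y=W$.
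- If $k\ne0$, then $\hat G$ is a polynomial in $xy$, where $x=e^{kU}$ and $y=\cosh v+k''/k$.

Let $n$ be the degree of this polynomial. Since $\mathcal G_2\not\subset\mathcal Z_2$, some harmonic $\cosh jv$ which is absent from $\hat Z$ occurs in $\hat G$. By (12), its coefficient gives a relation (14) in which $E$ is a Laurent polynomial in $e^u$.

3b) *$\alpha\neq0$, $k=0$.* Here $x$ is entire and algebraic in $e^u$. Up to an additive constant, $x\propto e^{\mu u}$ in class C and $x\propto\cosh\mu(u-u_0)$ in class B. By the growth bound, $\mu>0$.

The leading monomial of $\hat Z$ is $x^Md^{\,0}y^d$ with $M=d/\mu$. By (12), $M$ is an integer, and it is even in class B. The terms of degree $n$ on the left of (12) are proportional to
$$\sum_{i+j=n,\ i,j\ge1}\binom ni(\mu^2i^2-j^2)x^iy^j ,$$
and at most one of these coefficients vanishes. The top terms on the right are $x^{M-2}y^d$ if $M\ge3$, and $x^My^{d-2}$ if $d\ge3$.

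If the sum vanishes, then $n=2$ and $M=d\le2$. Otherwise $n=M+d-2$, and we compare the monomials.

- For $n=2$, either $M=1$ or $d=1$.
- For $n=3$, one coefficient must vanish. This requires $M/d=2^{\pm1}$ with $M+d=5$, which is impossible.
- For $n=4$, the middle coefficient must vanish, so $M=d=3$.
- For $n\ge5$, the sum has too many terms.

Criterion (b) removes the cases with $M=1$, $d=1$, or class B. There remain $\alpha=k'e^{-u}$ and $N=2,3$ in class C. In these solutions only the coefficient of $xy$ in $\hat G$ is free.

3c) *$\alpha\ne0$, $k\ne0$.* Scale $k$ to 1 and write $\hat G=\sum l_jx^jy^j$ and $\hat Z=\sum Z_j(u)y^j$. Formula (15) holds with $\lambda_2=1$, $\lambda_1=-2k''$ and $\lambda_0\neq0$.

First we make $x$ single-valued. Let $x^h$ be its least single-valued power, and suppose $h>1$. If $h\nmid j$, then $l_j=0$, and (12) gives
$$2\big((x\partial_x)^2-j^2\big)Z_j=-\lambda_1(j+1)(j+\tfrac12)l_{j+1}x^{j+1}-\lambda_0(j+1)(j+2)l_{j+2}x^{j+2}+{\rm const}.$$
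The homogeneous solutions $x^{\pm j}$ are multivalued, so they do not occur in $Z_j$. It follows that $\mathcal G_1\subset\mathcal Z_1$, unless $h=2$ and $\lambda_1=0$. In that case $N$ is even, and we replace $x,y,N$ by $x^2,y^2,N/2$. This only amounts to allowing $k''=k$.

Now $x$ is a Laurent polynomial in a root of $e^u$. Either it is a monomial $e^{\mu u}$, or $x\sim e^{\mu u}$ with $\mu>0$ as ${\rm Re}\,u\to+\infty$. In class B this holds because $x$ is even about $u_0$. In class C, the form $dx/x$ has no zeros. A non-monomial $x$ therefore has a finite nonzero limit at one end, and by the growth bound this end is $-\infty$.

If $\mu^2\ne1$, the leading terms of the two sides of (12) are $e^{n\mu u}y^n$ and $e^{du}y^d$, which cannot agree. So $\mu=\pm1$. By (14), only integer powers of $e^u$ then occur in $x$. Thus $x$ is proportional to one of
$$e^{\pm u},\qquad x_0+e^u\ \text{(class C)},\qquad x_0+\cosh(u-u_0)\ \text{(class B)}.$$
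In every case $x'^2=x^2+\kappa_1x+\kappa_0$.

By (15), the left side of (12) contains only monomials $x^iy^j$ with $i,j\ge1$ and $|i-j|\le2$. The right side multiplies each monomial of $\hat Z$ by $2(i^2-j^2)$. If $j$ exceeds the degree of $\hat Z$ in $x$, we get $l_j=0$ for $j\ge3$, and $l_2\kappa_1=l_2\lambda_1=0$ for $j=2$.

*Suppose that $\hat Z$ contains $x^{-d}$.* Its coefficient must be a multiple of $y^d$ plus a constant. So $d=1$, or $d=2$ and $k''=0$. After (b) there remain $\alpha=-k$, $k''=0$ and $N=1,2$ in class C.

*Suppose that $\hat Z$ is a polynomial.* Normalize the coefficient of $x^dy^d$ to 1. Since $Z_d''=d^2Z_d$, we have
$$Z_d=x^d+\tfrac d2\kappa_1x^{d-1}+\tfrac d8\big(2\kappa_0+(d-\tfrac32)\kappa_1^2\big)x^{d-2}+\dots$$
For $d\ge3$, the coefficients of $x^{d-1}y^d$ and $x^{d-2}y^d$ in (12) give
$$(l_d+2)\kappa_1=0,\qquad(l_d+2)\kappa_0=-(d-\tfrac32)\kappa_1^2 .$$
Hence $\kappa_1=0$, and likewise $\lambda_1=0$. Then $\hat Z$ contains $x^dy^{d-4}$, so $d\le4$.

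In class B, the case $d=2$ falls under (b), and $d=4$ gives $Dm=0$. So **every solution of class B is separable.**

In class C there remain two cases.

- $\alpha=k$, $k''=0$ and $N=1,3,4$. Here $l_1,l_2$ are free and the other $l_j$ are fixed.
- $\alpha=k+k'e^{-u}$ and $N=2$.

**V. The potentials.** For $K=2Jp_1$ we have $X=x_2+r$ and $Y=x_2-r$, where $r^2=x_1^2+x_2^2$. In the rescaled variables $X=e^{-N\sigma}$ and $Y=\varepsilon e^{-N\tau}$. The sign $\varepsilon=\pm1$ comes from the shift of $v$. For odd $N$ it can be removed. For even $N$, the choice $\varepsilon=1$ falls under (a) in all remaining cases, so $\varepsilon=-1$.

Take
$$a=k^2u-2kk'e^{-u}-\tfrac12k'^2e^{-2u},\qquad b=k^2v-\frac{(k^2+k''^2)\cosh v+2kk''}{\sinh v}.$$
Write $F=F_0-k^2(uZ_u+vZ_v)$ and $E_j=e^{ju}\sinh jv$, so that $Z=-2E_N$. Angle brackets will denote an arbitrary linear combination.

Two of the remaining cases are separable. Both have $F_0=\langle E_1,E_2\rangle$.

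- For $N=2$ and $\alpha=k+k'e^{-u}\neq0$, Eq. (7) gives $V=c_1+c_2/r$ plus a function homogeneous of degree $-2$. This separates in polar coordinates.
- For $N=4$, it gives $2rV=c_1+c_2\sqrt{r+x_1}+4k^2/(r-x_1)$. This separates in parabolic coordinates with axis $x_1$.

The other cases are listed below. Substitution into (8) confirms $DG=0$ in each row. The last column is used in Sect. 6.

| $V$ | $N$ | $\alpha$ | $\beta$ | $F_0$ | $\nu$ |
|---|---|---|---|---|---|
| (16) | 1 | $-k$ | $k\coth v$ | $-k^2Z+\langle E_{-1},E_{-2}\rangle$ | 1 |
| (17) | 1 | $k$ | $k\coth v$ | $\langle E_1,E_2\rangle$ | any |
| (18) | 2 | $-k$ | $k\coth v$ | $\langle E_{-1},E_{-2}\rangle$ | 2 |
| (19) | 2 | $0$ | $k''/\sinh v$ | $2k''^2Z+\langle E_{-1},E_1\rangle$ | 1 |
| (20) | 3 | $k$ | $k\coth v$ | $-k^2Z+\langle E_1,E_2\rangle$ | 1 |
| (21) | 3 | $k'e^{-u}$ | $k''/\sinh v$ | $3k''^2Z+4k'k''E_2+\langle E_1\rangle$ | 2 |
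| (22) | 3 | $0$ | $k''/\sinh v$ | $3k''^2Z+\langle E_{-1},E_1\rangle$ | 2 |
| (23) | 3 | $k'e^{-u}$ | $0$ | $\langle e^{u+v},e^{u-v}\rangle$ | 2 |

Put
$$P=(x_2+r)^{1/3},\qquad Q=(x_2-r)^{1/3},\qquad s=P+Q,\qquad \omega=-PQ=x_1^{2/3}.$$
With arbitrary constants $c_1,c_2$, Eq. (7) gives
$$V=c_1(x_1^2+4x_2^2)+c_2(x_1^4+12x_1^2x_2^2+16x_2^4)+k^2\Big(\frac1{x_1^2}+\frac1{4x_2^2}\Big),\tag{16}$$
$$V=\frac{c_1}{x_1^2}+c_2\frac{x_1^2+4x_2^2}{x_1^6}+\frac{k^2}{4x_2^2},\tag{17}$$
$$V=c_1\frac{x_1^2+2x_2^2}r+c_2(x_1^2+4x_2^2)+k^2\Big(\frac1{x_1^2}+\frac1{x_2^2}\Big),\tag{18}$$
$$V=c_1\frac{x_1^2+2x_2^2}r+\frac{c_2}r+\frac{k''^2}{x_2^2},\tag{19}$$
$$V=\frac1{s^2+\omega}\Big[c_1+\frac{c_2}\omega+\frac{k^2}{\omega s^2}\Big],\tag{20}$$
$$V=\frac1{s^2+\omega}\Big[c_1+\frac1\omega\Big(\frac{k's}2-\frac{k''}s\Big)^2\Big],\tag{21}$$
$$V=\frac1{s^2+\omega}\Big[c_1+c_2(s^4+3s^2\omega+\omega^2)+\frac{k''^2}{\omega s^2}\Big],\tag{22}$$
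$$V=\frac{c_1P+c_2Q}r+\frac{k'^2}{4\omega}.\tag{23}$$

The integral is (4), with $B$ from (7) and
$$C_1=2(\alpha x_2+\beta r)/x_1,\qquad C_2=-2\alpha .$$
For (23), for example,
$$I=\Big(2Jp_1-\frac{k'^2x_2}{2\omega}+\frac{c_1YP+c_2XQ}r\Big)^2+\frac{4k'^2J^2}\omega .$$

The family (16) is contained in the known extension of the 1:12:16 potential [1]. The families (18) and (19) follow from the rational solution in Sect. 4 of [3] by coupling-constant metamorphosis [11]. We know of no earlier occurrence of (17) or (20)–(23), although some may be special cases of the families in [7, 8]. The main assertion is that the list is complete.

## 5. Integrable systems for the degenerate metric $J^2$

The calculation begins like the one for ${\rm diag}(1,0)$ in [3]. In polar coordinates, (1) gives
$$C\cdot p=\varphi(\theta)p_r+\Big(\frac{\varphi'}r+\psi(\theta)\Big)p_\theta,\qquad f=\frac A{r^3}+\frac{\psi'}{r^2},\qquad A=\varphi+\varphi''.$$
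Eq. (2) then gives
$$B=-\frac{A\varphi}{2r^2}-\frac{\varphi\psi'}r+B_0(\theta),\qquad V=\frac{V_4}{r^4}+\frac{V_3}{r^3}+\frac{V_2}{r^2}+V_0(r),$$
where, with $\chi'=\varphi\psi$,
$$V_4=\varphi^2+\tfrac14(\varphi^2)''+c_4,\qquad V_3=\chi''+\chi,\qquad V_2=\tfrac12\psi^2-B_0+c_2 .$$

For $\varphi=0$ the potential separates. Otherwise (3) shows that $V_0=c_0/r$, once constants are absorbed into the $V_i$. It also gives
$$\varphi'V_4'-4\varphi V_4=-\varphi A^2,\tag{24}$$
$$\varphi'V_3'-3\varphi V_3+\psi V_4'=-3\varphi A\psi',\tag{25}$$
$$\varphi'V_2'-2\varphi V_2+\psi V_3'=2AB_0-2\varphi\psi'^2,\tag{26}$$
$$\psi V_2'-c_0\varphi=2\psi'B_0.\tag{27}$$

If $\varphi$ is constant, (25) gives $\chi=0$, and $V$ separates. So take $\varphi$ as the independent variable and put $M=\varphi'^4$. Eq. (24) becomes $(\varphi^3M_\varphi)_\varphi=24\varphi^5+32c_4\varphi^3$. Hence
$$\varphi^2\varphi'^4=\Pi(\varphi^2),\qquad\Pi(w)=(w-e_1)(w-e_2)(w-e_3),\qquad4c_4=-\textstyle\sum e_i .\tag{28}$$

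Eq. (25) becomes
$$M\chi_{\varphi\varphi\varphi}+\tfrac32M_\varphi\chi_{\varphi\varphi}+\tfrac38(M_{\varphi\varphi}-M_\varphi/\varphi)\chi_\varphi-3\varphi\chi=0 .$$
On $\chi=\sqrt{\varphi^2-e}$ the left side equals $3\varphi\,\Pi(e)(\varphi^2-e)^{-5/2}$. A basis of solutions is therefore formed by the functions $(\varphi^2-e)^{1/2-i}$, where $e$ is a root of $\Pi$ of multiplicity $n$ and $0\le i<n$.

1) *$\psi=0$.* Then $\chi=c_0=0$, and (26) gives $\varphi'^2B_0={\rm const}-c_2\varphi^2$.

2) *$\psi\ne0$.* Eq. (27) gives $B_0=\frac14\psi^2+(c_1-c_0\chi)/\psi^2$. Put $\rho=\varphi'^2$ and $y=\psi^2=\rho\chi_\varphi^2/\varphi^2$. Then (26) is an identity between algebraic functions of $\varphi$:
$$\Big[\frac{(c_1-c_0\chi)\varphi^2}{\chi_\varphi^2}\Big]_\varphi+2c_2\varphi=\frac{5\rho y_\varphi+y\rho_\varphi}4+\frac\varphi4\Big(2\rho y_{\varphi\varphi}+\rho_\varphi y_\varphi+\frac{\rho y_\varphi^2}y\Big).\tag{29}$$

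Let $(\varphi^2-e)^{1/2-i}$ be the most singular term of $\chi$ belonging to a root $e$. The left side of (29) is bounded at $\varphi^2=e$. The right side starts with $(\varphi^2-e)^{n-3-2i}$ if $e\ne0$, and with $\varphi^{2n-5-4i}$ if $e=0$. In both cases the coefficient is a nonzero multiple of $(n-2-4i)(2n-5-6i)$. This forces $i=0$ and $n\ge2$.

Hence $\chi=k\sqrt{\varphi^2-e}$ and $\Pi=(w-e)^2(w-e')$, so that $y^2=k^4(1-e'/\varphi^2)$. The right side of (29) reduces to $k^2\varphi/2$. So (29) holds exactly when $c_0=0$ and $c_2=k^2/4-c_1/k^2$.

After renaming constants, both cases give
$$V=\frac{4\varphi^2+(\varphi^2)''-\sum e_i}{4r^4}+\frac{\chi''+\chi}{r^3}+\frac1{r^2}\Big[\frac{k^2}4\Big(1+\frac{\varphi'^2}{\varphi^2-e}\Big)+\frac{c_1(\varphi^2+\varphi'^2)+c_2}{\varphi'^2}\Big].\tag{30}$$
Here $\varphi$ is a non-constant solution of (28), and $\chi=k\sqrt{\varphi^2-e}$. Either $k=0$, or $e$ is a multiple root of $\Pi$ and $c_2=-ec_1$.

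Special members with exponential $\varphi$ occur in [1, 7].

## 6. The classification and the quantum systems

**I.** It remains to check that the potentials found do not separate in general. A quadratic integral with leading part $\tilde K$ requires the Bertrand–Darboux equation $d(\tilde K\,dV)=0$. This equation is linear in $\tilde K$, so it suffices to test one real member of each family.

We work modulo $p^2$ and use two facts.

- The part of $\tilde K$ of highest degree in the coordinates separates the part of $V$ of highest degree. The same holds for the lowest degrees.
- On a singular line of $V$, the normal is an eigenvector of $\tilde K$.

When both axes are singular, the homogeneous parts of $\tilde K$ can only be multiples of $J^2$ and $p_1^2$. Neither separates any of the following extreme terms:

- the quartic term of (16);
- the term of degree $-4$ in (17);
- the term of degree 1 in (18), taken at $c_2=0$;
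- the term $1/(s^2+\omega)$ in the member common to (20)–(22).

For (19) one must also try $Jp_2$, and for (23) also $Jp_1$. All candidates fail, on the term of degree 1 in (19) and on the homogeneous potential (23).

Both subfamilies of (30) contain $V=2e^{2\theta}/r^4$ as a limit. It does not separate in polar coordinates. It is also transcendental, while potentials of this degree which separate in Cartesian or parabolic coordinates are algebraic.

Together with Sects. 3–5, this proves the following.

**Theorem.** *Let $g$ be a real non-constant Killing tensor of the plane. Let $V,C,B,f$ be an analytic solution of (1)–(3) with $\hbar=0$ on an open set, and suppose that $H=p^2+V$ is not separable. Then, up to a motion, a factor in $q^\pm$, an additive constant in $V$ and the choice of branches, one of the following holds:*

- *$K=2Jp_1$, and $V$ is one of (16)–(23);*
- *$K=J^2$, and $V$ is given by (30).*

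*Conversely, each of these potentials has the factorized integral (4). For generic constants it is not separable.*

**II.** Eqs. (1) and (2) do not contain $\hbar$, so only (3) has to be corrected.

1) *$K=2Jp_1$.* In the variables of Sect. 4.V, Eq. (9) reads
$$DG=\frac{2\hbar^2}{N^2}\Big[(\alpha Z)_{uuu}-(\beta Z)_{vvv}-\frac{N^2}4DZ\Big].$$
In every row of the table,
$$(\alpha Z)_{uuu}-(\beta Z)_{vvv}=\nu^2DZ .$$
For (17) both sides vanish. It therefore suffices to add $2\hbar^2(\nu^2/N^2-\frac14)Z$ to $F$. This adds
$$\hbar^2\Big(\frac{\nu^2}{N^2}-\frac14\Big)\frac1{x_1^2}$$
to the potential. The coefficient of $\hbar^2/x_1^2$ is $3/4$ for (16) and (18), zero for (17) and (19), $-5/36$ for (20), and $7/36$ for (21)–(23).

2) *$K=J^2$.* The right sides of (26) and (27) acquire the terms $\frac12\hbar^2(\varphi''''-\varphi)$ and $\frac12\hbar^2\psi'''$. Write $[h]=(\sqrt h)''/\sqrt h$, so that $(h^2[h])'=\frac12hh'''$.

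For $k=0$, subtract $\hbar^2[\varphi']$ from $B_0$ and add $\hbar^2([\varphi']+\frac14)/r^2$ to $V$.

For $k\ne0$, subtract $\hbar^2[\psi]$ from $B_0$ and add $\hbar^2[\psi]/r^2$ to $V$. This solves the corrected (27). It also solves the corrected (26), because $\psi=k\varphi'/\sqrt{\varphi^2-e}$ and (28) give
$$\varphi'^2\big([\varphi']-[\psi]\big)=\tfrac14\varphi^2+{\rm const}.$$

With these corrections, each system of the Theorem gives a pair $H^{(1,2)}=-\hbar^2\Delta+V\pm\hbar f$ intertwined by $q^+$. Let $q^-$ be the formal transpose of $q^+$. Then $q^+q^-$ and $q^-q^+$ are symmetry operators of fourth order for $H^{(1)}$ and $H^{(2)}$. These are identities between differential operators; boundary conditions on the singular lines are not considered here.

## References

1. J. Hietarinta, Phys. Rep. **147** (1987) 87.
2. A. A. Andrianov, M. V. Ioffe, D. N. Nishnianidze, Phys. Lett. A **201** (1995) 103.
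3. A. A. Andrianov, M. V. Ioffe, D. N. Nishnianidze, *Classical integrable 2-dim models inspired by SUSY quantum mechanics*, J. Phys. A **32** (1999) 4641.
4. A. J. Maciejewski, M. Przybylska, *Darboux polynomials and first integrals of natural polynomial Hamiltonian systems*, arXiv:math/0404366.
5. M. S. Bardavelidze, M. V. Ioffe, D. N. Nishnianidze, *General solution of the two-dimensional intertwining relations for supercharges with hyperbolic (Lorentz) metrics*, arXiv:1211.1461.
6. M. V. Ioffe, J. Negro, L. M. Nieto, D. N. Nishnianidze, *New two-dimensional integrable quantum models from SUSY intertwining*, arXiv:hep-th/0606103.
7. M. Karlovini, G. Pucacco, K. Rosquist, L. Samuelsson, *A unified treatment of quartic invariants at fixed and arbitrary energy*, arXiv:nlin/0110021.
8. H. M. Yehia, Regul. Chaotic Dyn. **11** (2006) 103; H. M. Yehia, A. M. Hussein, Russ. J. Nonlinear Dyn. **16** (2020) 211.
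9. B. Carter, Phys. Rev. D **16** (1977) 3395.
10. E. V. Ferapontov, *Integrable systems in projective differential geometry*, Kyushu J. Math. **54** (2000) 183.
11. J. Hietarinta, B. Grammaticos, B. Dorizzi, A. Ramani, Phys. Rev. Lett. **53** (1984) 1707.
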